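\documentclass[12pt]{article}
\usepackage{amsfonts, amsmath, amsthm, amssymb}

\numberwithin{equation}{subsection}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[equation]{Remark}

\def\AAA{\mathbb{A}}
\def\CC{\mathbb{C}}
\def\FF{\mathbb{F}}
\def\PP{\mathbb{P}}
\def\QQ{\mathbb{Q}}
\def\ZZ{\mathbb{Z}}
\def\dual{\vee}
\def\calA{\mathcal{A}}
\def\calD{\mathcal{D}}
\def\calE{\mathcal{E}}
\def\calG{\mathcal{G}}
\def\calH{\mathcal{H}}
\def\calL{\mathcal{L}}
\def\calO{\mathcal{O}}
\def\calR{\mathcal{R}}
\DeclareMathOperator{\alg}{alg}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Trace}{Trace}

\begin{document}

\title{Fourier inversion and $p$-adic ``Weil II''}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
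We give a short proof of Kedlaya's ``Weil II'' theorem in rigid cohomology,
including the integrality of the weights. Beyond the foundational
theorems of the subject, it uses power series with nonnegative
coefficients and the Fourier transform of functions on a finite field.
It needs no $\calD$-modules, global monodromy groups, Euler characteristic
formula, degeneration theorem or weak Lefschetz theorem.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{What is left to simplify?}

Kedlaya \cite{ked-weil} proved the analogue in rigid cohomology of
Deligne's theorem on weights \cite{deligne}. It concerns an overconvergent
$F$-isocrystal $\calE$ on a variety over a finite field, which is assumed to
be a direct summand of one with real Frobenius traces. If the weights of
the fibres of $\calE$ lie in $\{w, w-1, w-2, \dots\}$, then the weights of its
$i$-th cohomology with compact supports lie in $\{w+i, w+i-1, \dots\}$.
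There are thus two assertions: an inequality, and an integrality property.

It is customary to prove the inequality first, by a geometric argument, and
to obtain integrality afterwards. We go in the opposite direction. On a curve,
an old argument from prime number theory shows that $H^1_c$ of an isocrystal
of weight $0$ has weights less than $2$. It is then enough to
know that these weights are integers, and this can be read off from the
Fourier inversion formula. The result is a proof of the full theorem
(Theorem~\ref{thm:main}) in which most of the usual geometry is absent.

\subsection{Earlier proofs}

Deligne's proof fibres the square of a curve by a pencil and studies the
vanishing cycles. Laumon \cite{laumon} replaced the pencil by the
$\ell$-adic Fourier transform. His argument was reworked by Katz
\cite{katz-four}, and by Kiehl and Weissauer \cite[Chapter~I]{kw}, who detect
weights through $L^2$ norms and the Plancherel formula.

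Kedlaya follows Laumon, building on work of Crew
\cite{crew-mono}, \cite{crew-fin}. In addition to the foundations of
rigid cohomology, his proof has four substantial components:
\begin{enumerate}
\item[(1)] a Fourier transform for modules over an overconvergent Weyl algebra,
and its comparison with a geometric transform, used to preserve irreducibility;
\item[(2)] the $p$-adic Grothendieck-Ogg-Shafarevich formula and a freeness
criterion, used to show that certain transforms are isocrystals on the whole line;
\item[(3)] a degeneration theorem, relating the cohomology of a special
member of a family to that of the general member;
\item[(4)] the theory of determinantal weights, which rests on Tannakian
monodromy groups and on finiteness of monodromy in rank one.
\end{enumerate}
Abe and Caro \cite{abe-caro} later developed a relative theory of weights
using the six operations on arithmetic $\calD$-modules.

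The shortest proof of the $\ell$-adic inequality known to us is very recent.
It was suggested by Alp\"oge and expanded in a note posted on Hexagon by
Alderliefste; we rely on the exposition by Zhang \cite{zhang}. One applies the
K\"unneth formula and Deligne's perverse weak Lefschetz theorem to
$\calE^{\boxtimes n}$ and a general member of a family of quadrics in $\AAA^n$,
bounds the resulting sum by repeated use of the Plancherel formula,
and lets $n$ tend to infinity. To reach Kedlaya's theorem by that route, one would
first need the weak Lefschetz theorem for arbitrary overconvergent
$F$-isocrystals in every dimension. One would then still have to prove integrality.
The standard proof of integrality goes through (4), the weights of local monodromy,
and a d\'evissage by curves.

\subsection{The present approach}

We use none of (1)--(4), and we introduce no other cohomological theorem
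in their place. In particular we use neither the K\"unneth formula nor a weak
Lefschetz theorem, and the proof for a curve takes place on curves and surfaces.
Two arguments make this possible; to our knowledge both are new.

The first replaces (4). The purpose of determinantal weights is to show that
an isocrystal with real traces has pure constituents
\cite[1.5.1]{deligne}. We construct its quotient of highest weight directly. A
suitable exterior power has a single dominant eigenvalue at every point, so the
sum of the squares of its traces can be evaluated asymptotically. The trace formula
then supplies a horizontal tensor, and contraction with this tensor gives
the quotient (Proposition~\ref{prop:pure}).

The second replaces (3). We form the Fourier transform only on an unspecified
dense open set, where the Plancherel formula and local monodromy show that it
preserves integrality of weights; this makes (1) and (2) unnecessary. We then
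transform a second time. The result differs from the original trace function
by the Fourier coefficients which were discarded, and these occur with a
sign that prevents cancellation. Hence they too have integral weights
(Theorem~\ref{thm:line}).

The remaining ideas are borrowed, although we include their proofs.
The use of even tensor powers is Deligne's version of Rankin's method, and its
use to compare two fibres is Katz's ``persistence of purity'' \cite{katz-note}.
The use of the Fourier transform comes from \cite{laumon}, and that of mean
squares from \cite{kw}. The strict bound is \cite[2.2.10]{deligne};
we prove it in the manner of Ingham \cite{ingham}. The idea of playing it against
integrality also occurs inside Deligne's proof \cite[\S 3.2]{deligne}.
The calculation with local monodromy is that of \cite[1.8.4]{deligne}, carried out
$p$-adically in \cite{crew-fin} and \cite{ked-weil}. The final d\'evissage is a
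version of the one in \cite{ked-weil}.

\subsection{Limits of the method}

Like \cite{ked-weil}, we take as given the $p$-adic local monodromy theorem,
the trace formula, and the finiteness theorems of \cite{ked-fin}. None of these
involves archimedean absolute values or depends on any form of Weil II.
We do not treat the relative theory of \cite{abe-caro}. We also keep Kedlaya's
hypothesis about real traces, which the $\ell$-adic inequality of \cite{zhang} does
not require.

\subsection{Structure of the paper}

Chapter~\ref{sec:review} lists the facts we need about rigid cohomology.
Chapter~\ref{sec:push} quotes one more, the existence of generic pushforwards,
and puts it in a convenient form. Chapter~\ref{sec:pos} contains the arguments
based on positivity. In Chapter~\ref{sec:fourier} we bring in the Fourier
transform and prove the theorem. No result proved in \cite{ked-weil} is assumed.

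\section{Review of rigid cohomology}
\label{sec:review}

Let $k = \FF_q$ have characteristic $p$, and put $k_n = \FF_{q^n}$. Let $K$ be a
finite extension of $\QQ_p$ with residue field $k$, on which the $q$-power Frobenius
acts trivially. Fix an embedding $\iota: K^{\alg} \hookrightarrow \CC$.
A \emph{variety} is a separated $k$-scheme of finite type, and an
\emph{isocrystal} is an overconvergent $F$-isocrystal with coefficients in $K$.
We write $H^i$ and $H^i_c$ for rigid cohomology without and with compact supports.
The Tate twist $(-n)$ multiplies $F$ by $q^n$.

\subsection{The formalism}
\label{subsec:formalism}

General references for the following facts are \cite{lestum},
\cite{tsuzuki} and \cite[Chapters~3 and~4]{ked-fin}. All maps are compatible with Frobenius.

\begin{enumerate}
\item[(a)] \emph{Fibres.} Isocrystals admit pullbacks, direct sums, tensor products
and duals. The fibre $\calE_x$ at a closed point of degree $d$ is a vector space
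over the unramified extension $K_x/K$ of degree $d$. It has a linear automorphism
$F_x = F^d$ whose characteristic polynomial has coefficients in $K$.
On a smooth variety $X$, isocrystals form an abelian category, they have locally constant
rank, and $\calE \mapsto \calE_x$ is an exact tensor functor. The space $H^0(X,\calE)$
consists of the horizontal sections, and morphisms $\calE \to \calE'$ are the
$F$-fixed elements of $H^0(X,\calE^\dual \otimes \calE')$. If $X$ is also geometrically
connected, then $H^0(X,\calE) \otimes_K K_x \to \calE_x$ is injective.

\item[(b)] \emph{Finiteness and duality} \cite[\S 1.2]{ked-fin}. The cohomology
spaces are finite dimensional and $F$ acts bijectively on them. If $X$ is smooth of pure
dimension $n$, then
\[
H^i(X,\calE) \cong H^{2n-i}_c(X,\calE^\dual)^\dual(-n).
\]

\item[(c)] \emph{Excision.} Cohomology depends only on the reduced scheme underlying $X$.
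For $U \subseteq X$ open, the sequence
$H^i_c(U,\calE) \to H^i_c(X,\calE) \to H^i_c(X \setminus U,\calE)$ is exact.

\item[(d)] \emph{Finite \'etale maps.} For $g: X \to X'$ a finite \'etale map of smooth
varieties, there is a pushforward $g_*$ which commutes with base change and preserves $H^i$ and
$H^i_c$. At a closed point $y$ of $X'$,
\[
\det(1 - T^{\deg y} F_y, (g_*\calE)_y) = \prod_{g(x) = y} \det(1 - T^{\deg x}F_x, \calE_x).
\]

\item[(e)] \emph{Base extension.} Let $K' \subset K^{\alg}$ be a finite extension of $K$ with
residue field $k_m$. One may replace $(k,K,X,F)$ by $(k_m, K', X_{k_m}, F^m \otimes 1)$, and
cohomology commutes with this operation. We call it \emph{enlarging $K$}.
\end{enumerate}

\subsection{Weights and trace functions}
\label{subsec:weights}

An eigenvalue $\alpha$ of $F_x$ has \emph{weight} $w$ if $|\iota(\alpha)| = q^{w \deg(x)/2}$.
For eigenvalues of $F$ on cohomology, and for scalars, we use this definition with
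$\deg(x)=1$. The \emph{weights of $\calE$} are those of all its fibres. Enlarging $K$
does not change weights. An isocrystal or a cohomology space is \emph{pure of weight $w$}
if all its weights equal $w$. It is \emph{mixed of weight $\leq w$} (resp.\ $\geq w$) if they lie in
$w + \ZZ_{\leq 0}$ (resp.\ $w + \ZZ_{\geq 0}$).

For $x \in X(k_n)$ lying over a closed point of degree $d$, put
\[
t_\calE(x) = t_{\calE,n}(x) = \sum_\alpha \iota(\alpha)^{n/d},
\]
where $\alpha$ runs over the eigenvalues of Frobenius at that closed point.
We call $\calE$ \emph{real} if all these numbers are real; equivalently, $\iota$ carries the
characteristic polynomial of each $F_x$ to a real polynomial. We call $\calE$
\emph{realizable} if it is a direct summand of a real isocrystal.
These are the definitions of \cite{ked-weil}, with the prefix $\iota$ omitted.

Reality and realizability are preserved by direct sums, tensor products, exterior
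powers, duals, Tate twists, pullbacks, finite \'etale pushforwards and enlarging $K$.
If $\calE$ is pure of weight $0$, then $t_{\calE^\dual} = \overline{t_\calE}$, so
$\calE \oplus \calE^\dual$ is real and $\calE$ is realizable.

To \emph{twist} by $c \in K^\times$ is to replace $F$ by $cF$. This shifts all weights, on
fibres and on cohomology, by the weight of $c$. After enlarging $K$, any pure isocrystal
can be twisted to weight $0$, using a root of one of its Frobenius eigenvalues.

The trace formula of \'Etesse and Le Stum \cite[Th\'eor\`eme~6.3]{els} states that
\begin{equation} \label{eq:trace}
S_n(\calE) := \sum_{x \in X(k_n)} t_\calE(x) = \sum_i (-1)^i \iota \Trace(F^n, H^i_c(X,\calE)).
\end{equation}

When $K$ contains a root $\pi$ of $\pi^{p-1} = -p$, we have the Dwork isocrystal $\calL$
on $\AAA^1$. It has one generator $e$, with $\nabla e = -\pi e \otimes dx$ and
$Fe = \exp(\pi(x - x^q))e$. By \cite[\S 4]{dwork}, its trace function on $k_n$ is
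$\psi_n = \psi \circ \Trace_{k_n/\FF_p}$ for a nontrivial character
$\psi: \FF_p \to \CC^\times$.

\subsection{Open subsets of the line}
\label{subsec:line}

Let $U \subseteq \AAA^1$ be a dense open subset and $\calE$ an isocrystal on $U$.
Then $H^i_c(U,\calE) = 0$ for $i \neq 1,2$, so \eqref{eq:trace} becomes
\begin{equation} \label{eq:L}
L(\calE,T) := \exp \sum_{n \geq 1} S_n(\calE) \frac{T^n}{n}
= \frac{\iota\det(1 - TF, H^1_c(U,\calE))}{\iota\det(1 - TF, H^2_c(U,\calE))}.
\end{equation}
Since $H^2_c(U,\calE) = H^0(U,\calE^\dual)^\dual(-1)$, property (a) shows that for
\emph{every} closed point $y$ of $U$,
\begin{equation} \label{eq:h2}
\{\text{weights of } H^2_c(U,\calE)\} \subseteq 2 + \{\text{weights of } \calE_y\}.
\end{equation}

Suppose that the points $s$ of $\PP^1 \setminus U$ are rational. At each of them, $\calE$
gives a module $M_s$ with connection and Frobenius over the Robba ring $\calR$ in a local
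parameter $z$. By \cite[\S 9]{crew-fin}, there is an $F$-equivariant exact sequence
\begin{equation} \label{eq:crew}
H^0(U,\calE) \to \bigoplus_s M_s^{\nabla = 0} \to H^1_c(U,\calE) \to H^1(U,\calE).
\end{equation}
Put $V_s(\calE) = (M_s \otimes_\calR \calR[\log z])^{\nabla = 0}$. Using the Frobenius lift
$z \mapsto z^q$, we get operators $F$ and $N = \partial/\partial(\log z)$ on this space,
with $NF = qFN$ and $\ker N = M_s^{\nabla=0}$.

The $p$-adic local monodromy theorem \cite{andre}, \cite{mebkhout}, \cite{ked-mono} states that
$M_s$ has a basis of horizontal sections over $\calR'[\log z]$, where $\calR'/\calR$ is
the extension attached to some finite Galois extension of $k((z))$. The formation of this full space of solutions
commutes with tensor products and duals. Up to an unramified extension of scalars,
$V_s(\calE)$ is its subspace of invariants under the finite inertia group.
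Hence $V_s(\calE)$ is finite dimensional, and, compatibly with $F$ and $N$,
\begin{equation} \label{eq:V}
V_s(\calE) \otimes V_s(\calE') \subseteq V_s(\calE \otimes \calE'), \qquad
V_s(\calE^\dual) = V_s(\calE)^\dual.
\end{equation}

\section{Generic pushforwards}
\label{sec:push}

We need direct images only in relative dimension one, and only over a dense open
subset of the base. Throughout this chapter, $Y$ is a smooth irreducible affine variety.
To \emph{shrink} $Y$ is to replace it by a dense affine open subset, and to replace
each variety over $Y$ by the inverse image of that subset.

\subsection{Families of affine lines}

Let $A$ be a Monsky-Washnitzer dagger algebra over $K$ lifting $Y$. Choose a Frobenius lift on $A$, and extend it
to $A\langle x \rangle^\dagger$ by $x \mapsto x^q$. An isocrystal $\calE$ on $\AAA^1 \times Y$
is a finite projective $A\langle x\rangle^\dagger$-module $M$ with integrable connection and
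Frobenius. Let $R^0\calE$ and $R^1\calE$ be the kernel and cokernel of the component
$M \to M\,dx$ of the connection. The following is
\cite[Theorem~7.3.2 and Proposition~7.4.1]{ked-fin}; it is the inductive step in the proof
that rigid cohomology is finite dimensional.

\begin{theorem} \label{thm:generic}
After shrinking $Y$, the modules $R^0\calE$ and $R^1\calE$ are finite projective over $A$, and are
isocrystals on $Y$ for the induced connection and Frobenius. Whenever this is the case, there are
$F$-equivariant exact sequences
\[
H^i(Y,R^0\calE) \to H^i(\AAA^1 \times Y,\calE) \to H^{i-1}(Y,R^1\calE).
\]
\end{theorem}

\subsection{Families of punctured lines}

\begin{prop} \label{prop:push}
Let $P \in \calO(Y)[x]$ be monic, let $X \subseteq \AAA^1 \times Y$ be the locus $P \neq 0$, and let
$\calE$ be a realizable isocrystal on $X$. After shrinking $Y$, there are realizable isocrystals
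$\calG^1, \calG^2$ on $Y$ with the following properties.
\begin{enumerate}
\item[(i)] For each closed point $y$ of $Y$, we have $\calG^j_y \cong H^j_c(X_y,\calE)$, the
cohomology being taken over $K_y$. Hence by \eqref{eq:trace}, for $y \in Y(k_n)$,
\[
t_{\calG^2}(y) - t_{\calG^1}(y) = \sum_{x \in X(k_n),\ x \mapsto y} t_\calE(x).
\]
\item[(ii)] There are $F$-equivariant exact sequences
\[
H^{i-1}_c(Y,\calG^1) \to H^i_c(X,\calE) \to H^{i-2}_c(Y,\calG^2).
\]
\end{enumerate}
\end{prop}
\begin{proof}
We begin with a trick of Abhyankar (compare \cite[Lecture~I]{katz-four}). The function
$u = x + P^{-p}$ identifies $\calO(X)$ with the quotient of $\calO(Y)[u][x]$ by $(x-u)P^p + 1$.
This polynomial is monic in $x$, and its derivative $P^p$ is a unit in the quotient. So $u$ defines a
finite \'etale $Y$-morphism $X \to \AAA^1 \times Y$. By pushing forward, we may assume
$X = \AAA^1 \times Y$.

Put $\calG^j = (R^{2-j}(\calE^\dual))^\dual(-1)$. This construction is additive in $\calE$, so
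we may assume $\calE$ is real. Shrink $Y$ as in Theorem~\ref{thm:generic} for $\calE^\dual$.
Then (ii) follows from that theorem by duality.

Let $M$ correspond to $\calE^\dual$. Since $A\langle x \rangle^\dagger$ is flat over $A$
\cite[\S 2.2]{ked-fin}, all terms of the exact sequence
\[
0 \to R^0(\calE^\dual) \to M \to M\,dx \to R^1(\calE^\dual) \to 0
\]
are flat over $A$. It therefore stays exact under the Frobenius-compatible
(Teichm\"uller) specialization $A \to K_y$. The middle map specializes to the de Rham complex of
$X_y$, so $R^j(\calE^\dual)_y \cong H^j(X_y,\calE^\dual)$. Duality gives (i).

Evaluation at $x=0$ is a morphism from $R^0(\calE^\dual)$ to $\calE^\dual|_{\{0\} \times Y}$, and it is
injective on fibres by Section~\ref{subsec:formalism}(a). So $\calG^2$ is a quotient of the real
isocrystal $\calE(-1)|_{\{0\} \times Y}$, say with kernel $\calA$. Then $\calG^2 \oplus \calA$ is real.
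By (i), $t_{\calG^2} - t_{\calG^1}$ is real, so $\calG^1 \oplus \calA$ is real too.
\end{proof}

\section{Positivity and weights}
\label{sec:pos}

In this chapter, all isocrystals are defined on a dense open subset $U$ of $\AAA^1$.
Note that $\#U(k_n) = q^n + O(1)$.

\subsection{Nonnegative trace functions}

\begin{lemma} \label{lem:pole}
Suppose $\calE \neq 0$ and $t_\calE \geq 0$ everywhere. Define $\rho$ by
\[
q^{\rho/2} = \limsup_{n \to \infty} S_n(\calE)^{1/n}.
\]
Then every weight of $\calE$ is at most $\rho$, and $L(\calE,T)$ has a pole at $T = q^{-\rho/2}$.
In particular, $\rho$ is a weight of $H^2_c(U,\calE)$.
\end{lemma}
\begin{proof}
The series $\sum_n S_n(\calE)T^n = TL'/L$ is a rational function, and has radius of convergence
$r = q^{-\rho/2} > 0$. It is the sum over closed points $x$ of the series
\[
\deg(x) \sum_{\alpha} \frac{\iota(\alpha)T^{\deg x}}{1 - \iota(\alpha)T^{\deg x}},
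\]
where $\alpha$ runs over the eigenvalues of $F_x$. Each of these has nonnegative coefficients, and so
converges for $|T| < r$. Looking at their poles, we get the first assertion, and also $r < \infty$.

By Pringsheim's theorem, a power series with nonnegative coefficients and finite radius of convergence $r$
is singular at $T = r$. Thus $L$ has a zero or a pole at $r$. It must be a pole, because
$L \geq 1$ on $[0,r)$. The last assertion follows from \eqref{eq:L}.
\end{proof}

\begin{cor} \label{cor:square}
Let $\calA \neq 0$ be pure of weight $\beta$. Then
\[
\limsup_{n \to \infty} \Bigl( \sum_{x \in U(k_n)} |t_\calA(x)|^2 \Bigr)^{1/n} = q^{\beta+1}.
\]
If $\beta = 0$, then $L(\calA \otimes \calA^\dual,T)$ has a pole at $T = q^{-1}$.
\end{cor}
\begin{proof}
The upper bound is trivial. For the lower bound we may enlarge $K$ and twist to make $\beta = 0$.
Then $\calA \otimes \calA^\dual$ has trace function $|t_\calA|^2$, so Lemma~\ref{lem:pole} applies to it,
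and $\rho = 2$ by \eqref{eq:h2}.
\end{proof}

\subsection{Purity without determinantal weights}

\begin{prop} \label{prop:pure}
After enlarging $K$, any realizable isocrystal $\calE$ on $U$ has a filtration whose successive
quotients are pure.
\end{prop}
\begin{proof}
Such a filtration induces one on any subobject, so we may assume $\calE$ is real and nonzero.
We use induction on its rank.

We first compare the fibres. Let $b(x)$ be the largest weight of $\calE_x$. The trace function of
$\calE^{\otimes 2m}$ is nonnegative, so Lemma~\ref{lem:pole} and \eqref{eq:h2} give
\[
2m\,b(x) \leq 2 + 2m\,b(y)
\]
for all closed points $x,y$ and all $m \geq 1$. Hence $b$ is constant. The same applies to each
$\wedge^j \calE$, whose largest weight at $x$ is the sum of the $j$ largest weights of $\calE_x$.
Therefore the weights of $\calE_x$, counted with multiplicity, do not depend on $x$.

Let $\beta$ be the largest weight, let $j$ be its multiplicity, and put $\calD = \wedge^j \calE$.
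At each point, $\calD$ has exactly one eigenvalue of weight $j\beta$. The others have weight at most
$j\beta - \epsilon$, for some $\epsilon > 0$ independent of the point. Since $t_\calD$ is real,
$t_\calD(x)^2 = q^{nj\beta}(1 + o(1))$ uniformly for $x \in U(k_n)$. Thus
\[
S_n(\calD^{\otimes 2}) \sim q^{n(j\beta+1)}.
\]
By Lemma~\ref{lem:pole}, $2j\beta+2$ is a weight of $H^2_c(U,\calD^{\otimes 2})$. By duality,
after enlarging $K$ there is a Frobenius eigenvector
\[
0 \neq v \in H^0(U, \wedge^j \calE^\dual \otimes \wedge^j \calE^\dual)
\]
of weight $-2j\beta$. Contraction with the first factor of $v$ is a horizontal map
\[
\calE \to \wedge^{j-1} \calE^\dual \otimes \wedge^j \calE^\dual,
\]
which becomes a morphism of isocrystals after twisting the target. Let $\calE'$ be its kernel.

To compute $\calE'_x$, choose a basis $e_1, \dots, e_r$ of $\calE_x \otimes_{K_x} K^{\alg}$ consisting of
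generalized eigenvectors, with $e_1,\dots,e_j$ of weight $\beta$. Put
$\omega = e_1^\dual \wedge \cdots \wedge e_j^\dual$. The part of weight $-2j\beta$ of
$(\wedge^j \calE_x^\dual)^{\otimes 2}$ is the line spanned by $\omega \otimes \omega$, and $v_x \neq 0$.
So $v_x$ is a nonzero multiple of $\omega \otimes \omega$, and $\calE'_x$ is spanned by
$e_{j+1}, \dots, e_r$.

Thus $\calE/\calE'$ is nonzero and pure of weight $\beta$. The eigenvalues on $\calE'_x$ are exactly those on
$\calE_x$ of weight less than $\beta$, so $\calE'$ is real. The induction hypothesis applies to $\calE'$
and completes the proof.
\end{proof}

\subsection{A strict bound}

\begin{prop} \label{prop:strict}
If $\calE$ is pure of weight $0$, then every weight of $H^1_c(U,\calE)$ is less than $2$.
\end{prop}
\begin{proof}
Since $S_n(\calE) = O(q^n)$, the function $L(\calE,T)$ has no zero in the disc $|T| < q^{-1}$. By
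\eqref{eq:h2}, neither does the denominator in \eqref{eq:L}. So the weights are at most $2$.

Suppose an eigenvalue of weight $2$ occurs. By enlarging $K$ and using the long exact sequence
in cohomology, we may assume $\calE$ is irreducible and remains so under every further enlargement.
By enlarging again and twisting by a scalar of weight $0$, we may assume the eigenvalue is $q$.

For any $\calA$, let $m_i(\calA)$ be the algebraic multiplicity of $q$ as an eigenvalue on $H^i_c(U,\calA)$.
Then $d(\calA) = m_2(\calA) - m_1(\calA)$ is the order of the pole of $L(\calA,T)$ at $q^{-1}$.
By duality, $m_2(\calO) = 1$, and $m_2(\calA) = 0$ unless there is a nonzero morphism $\calA \to \calO$.
Now $\calE \otimes \calE^\dual$ is the direct sum of $\calO$ and its self-dual part of trace zero, and by Schur's lemma
$\calE$ has no nonzero endomorphism of trace zero. Hence $m_2(\calE \otimes \calE^\dual) = 1$.
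Also $d(\calE^\dual) = d(\calE)$, because the two $L$-series are complex conjugate.
Applying Corollary~\ref{cor:square} to $\calO \oplus \calE$, we get
\[
1 \leq d(\calO) + d(\calE \otimes \calE^\dual) + 2d(\calE) \leq 2 + 2d(\calE).
\]
So the integer $d(\calE)$ is nonnegative. If $\calE \not\cong \calO$, then $m_2(\calE) = 0$, and so $m_1(\calE) = 0$.
If $\calE \cong \calO$, then $d(\calE) \geq 1$ by Corollary~\ref{cor:square}, and again $m_1(\calE) = 0$.
This is a contradiction in both cases.
\end{proof}

\subsection{Local monodromy}

\begin{prop} \label{prop:local}
If $\calE$ is pure of weight $0$, then the kernel of $H^1_c(U,\calE) \to H^1(U,\calE)$ has weights
in $\ZZ_{\leq 0}$.
\end{prop}
\begin{proof}
Enlarge $K$ so that every $s \in \PP^1 \setminus U$ is rational. By \eqref{eq:crew}, it suffices to
prove the claim for $\ker N \subseteq V_s(\calE)$. By \eqref{eq:crew} and Proposition~\ref{prop:strict},
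the weights of this space are at most $2$. If $\gamma$ is one of them, then by \eqref{eq:V}, $m\gamma$ is a weight of the
corresponding space for $\calE^{\otimes m}$, for every $m \geq 1$. Hence $\gamma \leq 0$. This holds for every
isocrystal which is pure of weight $0$.

Extend scalars in $V_s(\calE)$ to $K^{\alg}$. The operator $N$ carries the generalized $\lambda$-eigenspace
of $F$ into the generalized $\lambda/q$-eigenspace. It therefore has a Jordan basis consisting of generalized
eigenvectors of $F$. Let $v, Nv, \dots, N^m v$ be one of the Jordan chains, with eigenvalues
$q^m\alpha, \dots, q\alpha, \alpha$, and let $\gamma$ be the weight of $\alpha$. The element
\[
\sum_{i=0}^m (-1)^i N^i v \otimes N^{m-i} v
\]
of $V_s(\calE^{\otimes 2})$ is nonzero, is killed by $N$, and has generalized eigenvalue $q^m\alpha^2$.
By the first paragraph, $\gamma \leq -m$.

Up to signs, the dual basis of $V_s(\calE^\dual)$ contains a chain of the same length which ends with the eigenvalue
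$(q^m\alpha)^{-1}$. The same inequality for that chain reads $-\gamma - 2m \leq -m$. Hence $\gamma = -m$.
Since the ends of the chains span $\ker N$, we are done.
\end{proof}

\section{Fourier transforms of trace functions}
\label{sec:fourier}

We may enlarge $K$, and so we assume that the Dwork isocrystal $\calL$ is defined over $K$. For $\calE$ an
isocrystal on a dense open subset $U$ of $\AAA^1$ and $a \in k_n$, put
\[
\widehat{t}_\calE(a) = \sum_{x \in U(k_n)} t_\calE(x)\psi_n(ax).
\]
This is the ordinary Fourier transform, on the finite group $k_n$, of $t_\calE$ extended by zero.

\subsection{The generic Fourier transform}

\begin{prop} \label{prop:fourier}
Let $\calE$ be a realizable isocrystal on $U$ with integral weights. After enlarging $K$, there are a dense
open subset $W \subseteq \AAA^1$ and a realizable isocrystal $\calG$ on $W$ with integral weights, such that
$\widehat{t}_\calE = -t_\calG$ on $W(k_n)$ for all $n$.
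\end{prop}
\begin{proof}
Trace functions are additive in exact sequences, so by Proposition~\ref{prop:pure} we may assume $\calE$
is pure. Twisting by a power of $\sqrt{q}$ preserves both realizability and integrality of weights,
so we may assume the weight is $0$.

Let $\calA$ be the isocrystal on $U \times \AAA^1$ obtained by tensoring the pullback of $\calE$ with the pullback
of $\calL$ along $(x,a) \mapsto ax$. It is pure of weight $0$, hence realizable. Apply
Proposition~\ref{prop:push} to the projection onto the $a$-line. We get realizable isocrystals
$\calG^1,\calG^2$ on a dense open subset $W$, with
\[
\widehat{t}_\calE = t_{\calG^2} - t_{\calG^1}.
\]
After enlarging $K$, both have filtrations with pure quotients by Proposition~\ref{prop:pure}.

We claim that all their weights are at most $1$. If they are not both zero, let $\beta$ be the largest weight
which occurs, and let $\calD$ be the direct sum of the quotients of weight $\beta$. By \eqref{eq:h2}, $\calG^2$ is pure of weight $2$,
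while by Proposition~\ref{prop:strict}, $\calG^1$ has weights less than $2$. So the summands of $\calD$ all come from
the same $\calG^j$, and for some $\epsilon > 0$,
\[
t_\calD = \pm \widehat{t}_\calE + O(q^{n(\beta - \epsilon)/2}) \qquad \text{uniformly on } W(k_n).
\]
The Plancherel formula gives
\[
\sum_{a \in k_n} |\widehat{t}_\calE(a)|^2 = q^n \sum_{x \in U(k_n)} |t_\calE(x)|^2 \leq (\rank \calE)^2 q^{2n}.
\]
Hence $\sum_{a \in W(k_n)} |t_\calD(a)|^2 = O(q^{2n} + q^{n(\beta+1-\epsilon)})$, and
Corollary~\ref{cor:square} forces $\beta \leq 1$, as claimed. In particular $\calG^2 = 0$. We take $\calG = \calG^1$.

The same argument applies to $\calA^\dual$, with $\overline{\psi}$ in place of $\psi$. After shrinking $W$, we may thus
assume the following for each closed point $a$ of $W$, with fibre $U_a = U \times \{a\}$: both $H^1_c(U_a,\calA)$ and
$H^1_c(U_a,\calA^\dual)$ have weights at most $1$. By duality, $H^1(U_a,\calA)$ has weights at least $1$. So the image of
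\[
\calG_a = H^1_c(U_a,\calA) \to H^1(U_a,\calA)
\]
is pure of weight $1$. The kernel has integral weights by Proposition~\ref{prop:local}, and so
$\calG$ has integral weights.
\end{proof}

\subsection{Weil II on the line}

We are interested in the Fourier coefficient at $a = 0$, which need not lie in $W$. We recover it by
transforming twice.

\begin{theorem} \label{thm:line}
Let $\calE$ be pure of weight $0$ on a dense open subset $U$ of $\AAA^1$. Then $H^1_c(U,\calE)$ is mixed
of weight $\leq 1$.
\end{theorem}
\begin{proof}
By Proposition~\ref{prop:strict}, it suffices to show that the weights are integers.

Apply Proposition~\ref{prop:fourier} to $\calE$ to obtain $\calG$ on $W$. Shrink $W$ so that the finite set
$Z = \AAA^1 \setminus W$ contains $0$. Apply the proposition again, to $\calG$, to obtain an isocrystal $\calH$ with
integral weights on a dense open subset $W'$. For $y \in W'(k_n)$ we then have
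\[
t_\calH(y) = -\widehat{t}_\calG(y) = \sum_{a \in W(k_n)} \widehat{t}_\calE(a)\psi_n(ay).
\]
Enlarge $K$ so that all points of $Z$ are rational, and so that there is $y \in W'(k)$ with $-y \in U(k)$.
Fourier inversion on $k_n$ gives
\[
q^n t_{\calE,n}(-y) = t_{\calH,n}(y) + \sum_{a \in Z} \widehat{t}_\calE(a) \psi_n(ay).
\]
For $a \in Z$, let $\calL_{ax}$ be the pullback of $\calL$ along $x \mapsto ax$. Put
$H^j_a = H^j_c(U,\calE \otimes \calL_{ax})$ and $\zeta_a = \psi_1(ay)$, so that $\psi_n(ay) = \zeta_a^n$. Expand $\widehat{t}_\calE(a)$
by the trace formula and move the negative terms to the left. For every $n \geq 1$, we obtain
\begin{multline*}
q^n t_{\calE,n}(-y) + \sum_{a \in Z} \zeta_a^n\, \iota\Trace(F^n,H^1_a) \\
= t_{\calH,n}(y) + \sum_{a \in Z} \zeta_a^n\, \iota\Trace(F^n,H^2_a).
\end{multline*}

Each side is the sum of the $n$-th powers of a finite multiset of nonzero complex numbers, which does not
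depend on $n$. The sequences $(\lambda^n)_{n \geq 1}$ for distinct $\lambda \in \CC^\times$ are linearly independent, so
the two multisets are equal. On the right, every member has absolute value an integral power of $\sqrt{q}$,
because $\calH$ has integral weights, $H^2_a$ is pure of weight $2$, and $|\zeta_a| = 1$. On the left, the term
$a = 0$ contributes $\iota(\alpha)$ for every eigenvalue $\alpha$ on $H^1_c(U,\calE)$. So these eigenvalues have integral weights.
\end{proof}

\begin{cor} \label{cor:line}
If $\calE$ is realizable and mixed of weight $\leq w$ on $U$, then $H^j_c(U,\calE)$ is mixed of weight
$\leq w+j$ for $j = 1,2$.
\end{cor}
\begin{proof}
For $j = 2$ this follows from \eqref{eq:h2}. For $j=1$, Proposition~\ref{prop:pure} and the long exact sequence in cohomology
reduce us to the case where $\calE$ is pure of some weight in $w + \ZZ_{\leq 0}$. Now twist to weight $0$ and apply
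Theorem~\ref{thm:line}.
\end{proof}

\subsection{Rigid Weil II}

We can now prove Kedlaya's theorem \cite[Theorem~6.6.2]{ked-weil}.

\begin{theorem} \label{thm:main}
Let $X$ be a separated scheme of finite type over $\FF_q$, and let $\calE$ be a realizable overconvergent
$F$-isocrystal on $X$. The following hold for all $i$.
\begin{enumerate}
\item[(a)] If $\calE$ is mixed of weight $\leq w$, then $H^i_c(X,\calE)$ is mixed of weight $\leq w+i$.
\item[(b)] If $X$ is smooth and $\calE$ is mixed of weight $\geq w$, then $H^i(X,\calE)$ is mixed of weight $\geq w+i$.
\end{enumerate}
\end{theorem}
\begin{proof}
Part (b) follows from (a) for $\calE^\dual$, by duality on each connected component. We prove (a) by induction on
$n = \dim X$, the case $n=0$ being immediate from the definitions.

We may assume $X$ is reduced. By excision and the induction hypothesis, we may at any stage replace $X$ by a dense open subset.
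Treating components separately, we may thus assume $X$ is smooth and irreducible. Since $k$ is perfect, the function field of $X$ has a
separating transcendence basis. So a dense open subset of $X$ is finite \'etale over the locus $f \neq 0$ in
$\AAA^1 \times \AAA^{n-1}$, for some nonzero polynomial $f$. Finite \'etale pushforward preserves the hypotheses and the cohomology,
so we may assume $X$ is this locus. Invert the leading coefficient of $f$ with respect to the first variable. Then $X$ is as in
Proposition~\ref{prop:push}, with $Y$ open in $\AAA^{n-1}$.

After shrinking $Y$, that proposition gives realizable isocrystals $\calG^1,\calG^2$ on $Y$. By
Corollary~\ref{cor:line}, applied to each fibre $X_y$ over its own base field, $\calG^j$ is mixed of weight $\leq w+j$.
By the induction hypothesis, $H^{i-j}_c(Y,\calG^j)$ is mixed of weight $\leq w+i$ for $j=1,2$. The exact sequence
\[
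H^{i-1}_c(Y,\calG^1) \to H^i_c(X,\calE) \to H^{i-2}_c(Y,\calG^2)
\]
shows that the same is true of $H^i_c(X,\calE)$.
\end{proof}

In particular, let $X$ be smooth and proper and take $\calE = \calO_X$. Then $H^i = H^i_c$, and the two parts of the
theorem show that every eigenvalue $\alpha$ of Frobenius on $H^i(X,\calO_X)$ satisfies $|\iota(\alpha)| = q^{i/2}$, for every $\iota$.
This is the Riemann hypothesis for $X$.

\end{document}
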